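\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathit{SP}}
\DeclareMathOperator{\tor}{Tor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The edge of the stable range]{A short proof of Hepworth's theorems\\
on the edge of the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family of groups with product maps and highly connected splitting
posets, Hepworth proved homological stability, together with two theorems
about the stabilisation maps just outside the stable range. We give a short
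proof of all three results. A single induction shows that the homology ring
of the family needs no defining relations in a certain range, and the
theorems are read off by dividing by the stabilising class. The argument
computes no higher differentials and uses no braiding or homology
operations. It also removes the restriction to field coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Homological stability for a sequence of groups $G_0\to G_1\to G_2\to\cdots$
is the assertion that, for each fixed $m$, the maps
$H_m(G_{n-1})\to H_m(G_n)$ are eventually isomorphisms. Classical instances
are the symmetric groups~\cite{Nakaoka}, general linear
groups~\cite{Charney,vdK} and automorphism groups of free groups~\cite{HV}.
Hepworth~\cite{Hepworth} found a general hypothesis under which the sequence
takes the form
\[
  \cdots\to H_m(G_{2m-1})\to H_m(G_{2m})\twoheadrightarrow H_m(G_{2m+1})
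  \xrightarrow{\ \cong\ }H_m(G_{2m+2})\xrightarrow{\ \cong\ }\cdots
\]
and under which the two maps preceding the isomorphisms are governed by
$H_1(G_2)$. The purpose of this paper is to give a short proof of his
theorems.

\subsection{General results}

Until the final section, homology has coefficients in an arbitrary
field~$\F$. We work with a \emph{family of groups with multiplication}
$(G_p)_{p\geq0}$ and its \emph{splitting posets} $\SP_n$, whose definitions
are recalled in sections~\ref{section-families} and~\ref{section-spectral}.
Such a family has homomorphisms $G_p\times G_q\to G_{p+q}$. These induce
products in homology and, using the identity of $G_1$,
\emph{stabilisation maps} $s_\ast\colon H_\ast(G_{n-1})\to H_\ast(G_n)$.
Here are the three main theorems of~\cite[section~1.1]{Hepworth}.

\begin{Th}\label{stability}
Suppose that $(G_p)_{p\geq0}$ is a family of groups with multiplication in
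which $|\SP_n|$ is $(n-3)$-connected for every $n\geq2$. Then
\[
  s_\ast\colon H_d(G_{n-1})\longrightarrow H_d(G_n)
\]
is surjective when $n\geq2d+1$ and bijective when $n\geq2d+2$.
\end{Th}

\begin{Th}\label{kernel}
Under the same hypothesis, and for $m\geq1$, the kernel of
$s_\ast\colon H_m(G_{2m})\to H_m(G_{2m+1})$ equals the image of the product
\[
  H_1(G_2)^{\otimes(m-1)}\otimes
  \ker\bigl[s_\ast\colon H_1(G_2)\to H_1(G_3)\bigr]
  \longrightarrow H_m(G_{2m}).
\]
\end{Th}

\begin{Th}\label{cokernel}
Under the same hypothesis, and for $m\geq1$, stabilisation and the product
together give a surjection
\[
  H_m(G_{2m-1})\oplus H_1(G_2)^{\otimes m}\longrightarrow H_m(G_{2m}).
\]
\end{Th}

Our proof takes place in the ring $A=\bigoplus_nH_\ast(G_n)$, where $s_\ast$
is multiplication by a class $\sigma$. Let $I$ be the augmentation ideal
and $K$ the annihilator of $\sigma$. Stability in degrees below $m$ implies,
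by a numerical estimate, that the product $I\otimes_AI\to I$ is injective in
a range in degree $m$. In that range we therefore have
\[
  \sigma\otimes a=a\otimes\sigma\quad(a\in I),
  \qquad\qquad
  \sigma\otimes a=0\quad(a\in K).
\]
The first equation forces $a\in I^2$. The second, after division by
$\sigma$, forces $a\in IK$. So the cokernel and kernel of $s_\ast$ are built
from classes of lower degree, and all three theorems follow.

The methods of~\cite{Hepworth} need a field. With two small changes, ours
give the following extension.

\begin{Th}\label{rings}
Theorems~\ref{stability}, \ref{kernel} and~\ref{cokernel} hold with
coefficients in any commutative ring, and in particular in $\Z$.
\end{Th}

\subsection{Relation to earlier work}

Several ingredients are Hepworth's, although we prove everything that we use
from his paper. Section~\ref{section-spectral} is a condensed construction
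of his spectral sequence. He observed that its second page is
$\tor^A(\F,\F)$, and suggested that the argument might be recast in those
terms. The vanishing of $\tor_2$ at the edge of the stable range, the use of
the element $\sigma\otimes a-a\otimes\sigma$, and the degree count leading
to Theorem~\ref{cokernel} all appear in~\cite[section~11]{Hepworth}.

The saving is in the algebra of~\cite[sections~9--12]{Hepworth}. There the
bar complex is filtered, the quotients are identified as tensor products,
and Theorem~\ref{stability} is proved by analysing the connecting maps.
Theorem~\ref{kernel} then requires a second spectral sequence, in which
differentials on three pages are computed on explicit cycles. We replace
all of this by Lemma~\ref{tor-bound}, an estimate obtained from three short
exact sequences, and Lemma~\ref{division}, the division map. Bounding
$\tor$ in terms of the kernel and cokernel of a central element, as the
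first lemma does, is an idea used by Ellenberg, Venkatesh and
Westerland~\cite[section~4]{EVW}. We have not seen the second lemma
elsewhere.

For braided families there is another approach, through the cellular
$E_2$-algebras of Galatius, Kupers and
Randal-Williams~\cite[Theorem~18.1]{GKRW}. That theorem gives
$H_d(G_n,G_{n-1};\Z)=0$ for $n\geq2d+1$, hence the surjectivity in
Theorem~\ref{stability} and injectivity for $n\geq2d+3$. It relies on the
homology of free $E_2$-algebras, and a related argument of
Randal-Williams~\cite{RW} takes stability for the braid groups as its input.
Stability results of a similar algebraic nature, aimed at Hurwitz spaces,
are due to Landesman and Levy~\cite{LL} and to Ma~\cite{Ma}. We know of no
proof of Theorems~\ref{stability}--\ref{cokernel} in their full generality
other than Hepworth's.

\subsection{Organisation of the paper}

Sections~\ref{section-families} and~\ref{section-spectral} set up the ring
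$A$ and the spectral sequence. Section~\ref{section-tor} establishes the
injectivity of $I\otimes_AI\to I$ in a range.
Section~\ref{section-stability} carries out the induction that proves
Theorem~\ref{stability}, and section~\ref{section-edge} reads off
Theorems~\ref{cokernel} and~\ref{kernel}. Section~\ref{section-rings}, on
which nothing else depends, proves Theorem~\ref{rings}.

\section{Families of groups with multiplication}
\label{section-families}

We begin by recalling the setting and translating Theorem~\ref{stability}
into a statement about a ring.

\begin{definition}
A \emph{family of groups with multiplication} consists of groups $G_p$ for
$p\geq0$ and injective homomorphisms $G_p\times G_q\to G_{p+q}$, written
$(g,h)\mapsto g\oplus h$ and treated as inclusions, such that:
\begin{enumerate}
\item $\oplus$ is associative, $G_0$ is trivial, and its element is a unit
for $\oplus$;
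\item the homomorphisms $(g,h)\mapsto g\oplus h$ and
$(g,h)\mapsto h\oplus g$ differ by an inner automorphism of $G_{p+q}$;
\item $(G_{p+q}\times G_r)\cap(G_p\times G_{q+r})=G_p\times G_q\times G_r$
inside $G_{p+q+r}$.
\end{enumerate}
\end{definition}

Fix such a family, and put
\[
  A=\bigoplus_{n,d\geq0}A_{n,d},\qquad A_{n,d}=H_d(G_n).
\]
The cross product and $\oplus$ make $A$ a bigraded ring. It is graded
commutative by~(2), since inner automorphisms act trivially on homology.
An element of bidegree $(n,d)$ is said to have \emph{charge} $n$,
\emph{degree} $d$ and \emph{excess} $n-2d$. All three quantities add under
multiplication.

The class $\sigma\in A_{1,0}$ of a point is central, multiplication by
$\sigma$ is $s_\ast$, and the degree $0$ part of $A$ is the polynomial ring
$\F[\sigma]$. Define
\[
  I=\bigoplus_{n\geq1}A_{n,\ast},\qquad
  Q=I/\sigma A,\qquad
  K=\{a\in A\mid\sigma a=0\}.
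\]
Then $A=\F\oplus I$, and both $Q$ and $K$ are zero in degree $0$.
Theorem~\ref{stability} in degree $d$ says exactly that
\begin{equation}\label{reformulation}
  Q_{n,d}=0\quad\text{and}\quad K_{n,d}=0\qquad\text{for all }n>2d.
\end{equation}
In words, \emph{$Q$ and $K$ vanish in positive excess}.

\section{The splitting poset and the spectral sequence}
\label{section-spectral}

Here we turn the connectivity hypothesis into information about $A$.
Fix $n\geq2$ and write $P_p=G_p\times G_{n-p}\subseteq G_n$.

\begin{definition}
The \emph{splitting poset} $\SP_n$ is the disjoint union of the sets
$G_n/P_p$ for $0<p<n$. Its order relations are $gP_p\leq gP_q$ for
$g\in G_n$ and $p\leq q$.
\end{definition}

From now on we assume that every $|\SP_n|$ is $(n-3)$-connected.

\begin{lemma}\label{chains}
Let $n=n_1+\cdots+n_{r+1}$ with all $n_i\geq1$, and put
$p_i=n_1+\cdots+n_i$. Every chain $g_1P_{p_1}<\cdots<g_rP_{p_r}$ is a
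$G_n$-translate of the standard chain $P_{p_1}<\cdots<P_{p_r}$, whose
stabiliser is $G_{n_1}\times\cdots\times G_{n_{r+1}}$.
\end{lemma}

\begin{proof}
We use induction on $r$, the cases $r\leq1$ being clear. After translating,
we may suppose that the first $r-1$ terms are standard. By the definition of
the order, the last term is then $(a\oplus b)P_{p_r}$ for some
$a\oplus b\in P_{p_{r-1}}$. Now $a\oplus1$ lies in $P_{p_r}$, and
$1\oplus b$ lies in $P_{p_i}$ for all $i<r$. So our chain is the translate
of the standard one by $1\oplus b$.

By induction, the stabiliser of the first $r-1$ standard terms consists of
the $a\oplus b$ with $a\in G_{n_1}\times\cdots\times G_{n_{r-1}}$ and
$b\in G_{n_r+n_{r+1}}$. By~(3) and the injectivity of $\oplus$, such an
element lies in $P_{p_r}$ exactly when $b\in G_{n_r}\times G_{n_{r+1}}$.
\end{proof}

We regard $\F=A/I$ as an $A$-module. Each $\tor^A_j(\F,\F)$ inherits a
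bigrading from~$A$.

\begin{proposition}\label{spectral}
For each $n\geq2$ there is a first quadrant spectral sequence with
differentials $E^r_{j,d}\to E^r_{j-r,d+r-1}$, such that
\[
  E^2_{j,d}=\tor^A_j(\F,\F)_{n,d},
  \qquad\text{and}\qquad
  E^\infty_{j,d}=0\ \text{ for }j+d<n.
\]
\end{proposition}

\begin{proof}
Let $C$ be the augmented simplicial chain complex of $|\SP_n|$, indexed so
that $C_j$ is spanned by the chains with $j-1$ terms. The connectivity
hypothesis gives $H_j(C)=0$ for $j<n$. Hence the homology $H_\ast(G_n;C)$
with coefficients in this complex also vanishes below degree $n$. It is the
abutment of the standard spectral sequence with
$E^1_{j,d}=H_d(G_n;C_j)$; see~\cite[VII.5]{Brown}.

By Lemma~\ref{chains},
\[
  C_j=\bigoplus_{\substack{n_1+\cdots+n_j=n\\ n_i\geq1}}
  \F\bigl[G_n/(G_{n_1}\times\cdots\times G_{n_j})\bigr],
\]
and the differential is the alternating sum of the projections that merge
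two adjacent factors. Shapiro's lemma and the K\"unneth theorem therefore
identify $E^1_{j,d}$ with $(I^{\otimes j})_{n,d}$, and the first
differential with the alternating sum of the maps that multiply two
adjacent factors. This is the charge $n$ part of the reduced bar complex of
$A$, whose homology is $\tor^A(\F,\F)$.
\end{proof}

\section{Relating $\tor$ to the stabilisation maps}
\label{section-tor}

Throughout this section we fix $m\geq1$ and assume
that~\eqref{reformulation} holds for all $d<m$.

\begin{lemma}\label{tor-bound}
In degrees below $m$, the group $\tor^A_j(\F,\F)$ vanishes in excess greater
than $(j+1)/2$.
\end{lemma}

\begin{proof}
For a non-negatively bigraded $A$-module $M$, put
\[
  t_j(M)=\sup\{\,n-2d\mid d<m\text{ and }\tor^A_j(M,\F)_{n,d}\neq0\,\},
\]
and abbreviate $t_j(\F)$ to $t_j$. We first claim that
\begin{equation}\label{devissage}
  t_j(Q)\leq t_j\qquad\text{and}\qquad t_j(K)\leq t_j.
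\end{equation}
Filter either module by its submodules of charge at least $p$. Only finitely
many steps contribute to $\tor$ in any one charge, so it is enough to treat
a filtration quotient $V$. Since $I$ acts trivially on $V$, we have
$\tor^A_j(V,\F)=V\otimes\tor^A_j(\F,\F)$. In total degree below $m$ both
factors have degree below $m$, so they have excess at most $0$ and $t_j$
respectively. This proves~\eqref{devissage}.

Now consider the short exact sequences
\begin{gather*}
  0\to I\to A\to\F\to0,\qquad\qquad
  0\to\sigma A\to I\to Q\to0,\\
  0\to K\to A\xrightarrow{\ \sigma\ }\sigma A\to0,
\end{gather*}
in which the map labelled $\sigma$ raises excess by $1$. As $A$ is free, the
first two give
\[
  t_j\leq t_{j-1}(I)\leq\max\{t_{j-1}(Q),\,t_{j-1}(\sigma A)\}
  \qquad(j\geq1),
\]
and the third gives $t_0(\sigma A)\leq1$ and
$t_{j-1}(\sigma A)\leq t_{j-2}(K)+1$ for $j\geq2$.
Using~\eqref{devissage} we obtain
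\[
  t_0=0,\qquad t_1\leq1,\qquad
  t_j\leq\max\{t_{j-1},\,t_{j-2}+1\}\quad(j\geq2),
\]
so that $t_j\leq(j+1)/2$ by induction.
\end{proof}

\begin{proposition}\label{injective}
The product $I\otimes_AI\to I$ is injective in bidegree $(n+1,m)$ whenever
$n\geq2m$ and $(n,m)\neq(2,1)$.
\end{proposition}

\begin{proof}
The sequence $0\to I\to A\to\F\to0$ identifies the kernel of the product
with $\tor^A_1(I,\F)\cong\tor^A_2(\F,\F)$. So we must show that
$E^2_{2,m}=0$ in the spectral sequence of Proposition~\ref{spectral} for
charge $n+1$. Our conditions on $n$ give $2+m<n+1$, and so
$E^\infty_{2,m}=0$.

Let $r\geq2$. The differential leaving $E^r_{2,m}$ is zero, because the
columns $j\leq0$ vanish in positive charge. The differential arriving there
starts from a subquotient of $\tor^A_{r+2}(\F,\F)_{n+1,m-r+1}$. This group
has degree below $m$ and excess
\[
  (n-2m)+2r-1\ \geq\ 2r-1\ >\ \frac{r+3}{2},
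\]
so it is zero by Lemma~\ref{tor-bound}. Hence
$E^2_{2,m}=E^\infty_{2,m}=0$.
\end{proof}

\section{Proof of Theorem~\ref{stability}}
\label{section-stability}

An element of $\sigma A$ can be divided by $\sigma$, but the answer is
defined only modulo $K$. The next lemma says that for an element of
$I\otimes_AI$ the ambiguity drops to $IK$.

\begin{lemma}[Division by $\sigma$]\label{division}
Let $m\geq1$ and $n\geq2m$, and suppose that $Q$ vanishes in positive excess
in all degrees $d\leq m$. Then there is a linear map
\[
  \phi\colon(I\otimes_AI)_{n+1,m}\longrightarrow(A/IK)_{n,m}
\]
that sends $\sigma\otimes a$ to the class of $a$ for every $a\in A_{n,m}$.
\end{lemma}

\begin{proof}
The bidegree $(n+1,m)$ has positive excess. So if the bidegrees of some
homogeneous elements of $I$ add up to $(n+1,m)$, then one of these elements
has positive excess, and is therefore a multiple of $\sigma$. For two such
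elements $x,y$ we define, modulo $IK$,
\[
  \phi(x,y)=
  \begin{cases}
    x'y&\text{if }x=\sigma x',\\
    xy'&\text{if }y=\sigma y'.
  \end{cases}
\]
Two choices of $x'$ differ by an element of $K$, which changes $x'y$ by an
element of $IK$, and likewise for $y'$. When both rules apply they agree,
since $x'y=\sigma x'y'=xy'$. Thus $\phi$ is well defined. It is bilinear,
because once the two bidegrees are fixed, one of the rules applies to all
pairs $(x,y)$.

Since $A=\F\oplus I$, it remains to check that $\phi(xy,z)=\phi(x,yz)$ for
homogeneous $x,y,z\in I$ of total bidegree $(n+1,m)$. One of $x,y,z$ is a
multiple of $\sigma$, and both sides are obtained by deleting that $\sigma$
from the product $xyz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
We prove~\eqref{reformulation} by induction on the degree. It holds in
degree $0$, where $Q$ and $K$ vanish. Let $m\geq1$ and assume it in degrees
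below $m$. In both steps below, $n$ is any integer with $n\geq2m$ and
$(n,m)\neq(2,1)$. The cases $n>2m$ complete the induction, and the case
$n=2m$ is recorded for the next section.

\medskip\noindent\textbf{Step 1: the cokernel.}
Let $a\in A_{n,m}$. Since $\sigma a=a\sigma$, Proposition~\ref{injective}
gives $\sigma\otimes a=a\otimes\sigma$ in $I\otimes_AI$. Let
$\lambda\colon I\to\F$ be the projection to $A_{1,0}\cong\F$, so that
$\lambda(\sigma)=1$ and $\lambda(I^2)=0$. The map
\[
  I\otimes_AI\longrightarrow I/I^2,\qquad x\otimes y\longmapsto\lambda(x)y
\]
sends $\sigma\otimes a$ to the class of $a$, and $a\otimes\sigma$ to zero.
Therefore $a\in I^2$.

So $A_{n,m}$ is spanned by products $xy$ of homogeneous elements of $I$.
Suppose that such a product is not in $\sigma A$. Then $x$ and $y$ are both
nonzero in $Q$. Hence both have positive degree, so both have degree below
$m$, and by induction both have excess at most $0$. But their excesses add
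up to $n-2m\geq0$. Thus both have excess $0$, and $n=2m$. We conclude that
$Q_{n,m}=0$ for all $n>2m$, and that
\begin{equation}\label{edge-cokernel}
  A_{2m,m}\subseteq\sigma A+\sum_{0<i<m}A_{2i,i}\cdot A_{2m-2i,m-i}
  \qquad\text{if }m\geq2.
\end{equation}

\medskip\noindent\textbf{Step 2: the kernel.}
Let $a\in K_{n,m}$. Since $\sigma a=0$, Proposition~\ref{injective} gives
$\sigma\otimes a=0$ in $I\otimes_AI$. By Step~1 we may apply the map $\phi$
of Lemma~\ref{division}, and we find that $a\in IK$.

So $a$ is a sum of nonzero products $xy$ of bidegree $(n,m)$, with $x\in I$
and $y\in K$ homogeneous. As $\sigma y=0$ and $xy\neq0$, the element $x$ is
nonzero in $Q$, while $y$ is nonzero in $K$. Just as before, both have
positive degree, hence degree below $m$, hence excess at most $0$. Again it
follows that both have excess $0$ and that $n=2m$. We conclude that
$K_{n,m}=0$ for all $n>2m$, and that
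\begin{equation}\label{edge-kernel}
  K_{2m,m}\subseteq\sum_{0<i<m}A_{2i,i}\cdot K_{2m-2i,m-i}
  \qquad\text{if }m\geq2.
\end{equation}
This completes the induction.
\end{proof}

\section{Proofs of Theorems~\ref{cokernel} and~\ref{kernel}}
\label{section-edge}

It only remains to iterate~\eqref{edge-cokernel} and~\eqref{edge-kernel}.
Put $U=A_{2,1}=H_1(G_2)$, and write $U^i$ for the span of the $i$-fold
products of elements of $U$, with $U^0=\F$.

\begin{proof}[Proof of Theorem~\ref{cokernel}]
The claim is that $A_{2m,m}\subseteq\sigma A+U^m$. This is a tautology for
$m=1$. For $m\geq2$ it follows by induction from~\eqref{edge-cokernel},
because
\[
  (\sigma A+U^i)\cdot(\sigma A+U^{m-i})\subseteq\sigma A+U^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
The claim is that $K_{2m,m}=U^{m-1}K_{2,1}$, again a tautology for $m=1$.
The right side lies in the left since $K$ is an ideal. For $m\geq2$ the
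other inclusion follows by induction from~\eqref{edge-kernel} and
Theorem~\ref{cokernel}, because $\sigma K=0$ gives
\[
  (\sigma A+U^i)\cdot U^{m-i-1}K_{2,1}=U^{m-1}K_{2,1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{rings}}
\label{section-rings}

Now replace $\F$ by a nonzero commutative ring $k$. We used that $\F$ is a
field in only two places, namely Proposition~\ref{spectral} and the
inequalities~\eqref{devissage}. We deal with them in turn.

\medskip\noindent\textbf{The spectral sequence.}
For an augmented, non-negatively graded differential graded $k$-algebra $R$
there is a first quadrant Eilenberg--Moore spectral sequence
\[
  E^2_{j,d}=\tor^{H_\ast(R)}_j(k,k)_d
  \ \Longrightarrow\ H_{j+d}(k\otimes^{\mathbb L}_Rk);
\]
see~\cite[Part~III, Theorem~4.7]{KM}. It is built from a free resolution of
$k$ over $H_\ast(R)$, and so respects any additional grading on $R$. We take
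$R=\bigoplus_nN(G_n)$, where $N(G)$ denotes the normalised $k$-chains on the
nerve of $G$, with the associative product given by the shuffle map and
$\oplus$. Then $H_\ast(R)=A$. To recover Proposition~\ref{spectral}, we must
show that the charge $n$ part of $k\otimes^{\mathbb L}_Rk$ has no homology
below degree $n$.

As $R$ is free over $k$, this derived tensor product is computed by the
reduced bar construction. Its charge $n$ part is the total complex of a
double complex whose $j$-th column is the sum of the complexes
$N(G_{n_1})\otimes\cdots\otimes N(G_{n_j})$ with $n_1+\cdots+n_j=n$ and all
$n_i\geq1$. Let $W$ be the normalised bar resolution of $k$ over $k[G_n]$,
and put $\Gamma=G_{n_1}\times\cdots\times G_{n_j}$. The shuffle map and the
inclusion $\Gamma\subseteq G_n$ give maps
\[
  N(G_{n_1})\otimes\cdots\otimes N(G_{n_j})
  \longrightarrow N(\Gamma)
  \longrightarrow W\otimes_\Gamma k=W\otimes_{G_n}k[G_n/\Gamma],
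\]
which are quasi-isomorphisms by the Eilenberg--Zilber theorem and Shapiro's
lemma. They commute with merging adjacent factors, since the shuffle map is
natural and associative. So they assemble to a quasi-isomorphism from the
charge $n$ part of the bar construction to $W\otimes_{G_n}C$, where $C$ is
the complex from the proof of Proposition~\ref{spectral}, now over $k$. The
homology of the target is $H_\ast(G_n;C)$, which vanishes below degree $n$
as before.

\medskip\noindent\textbf{The estimate.}
Put $u_j=\max\{t_0,\ldots,t_j\}$. We claim that $t_j(V)\leq u_j$ for every
non-negatively bigraded module $V$ on which $I$ acts trivially and which, in
degrees below $m$, vanishes in positive excess. Choose an exact sequence
$0\to V'\to F\to V\to0$ of modules of this same kind with $F$ free over $k$.
The argument used over a field gives $t_j(F)\leq t_j$. Hence
$t_j(V)\leq\max\{t_j,\,t_{j-1}(V')\}$, where the second term is absent for
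$j=0$, and the claim follows by induction on $j$.

Thus~\eqref{devissage} holds with $u_j$ on the right-hand sides. The
recursion in Lemma~\ref{tor-bound} becomes
$t_j\leq\max\{u_{j-1},\,u_{j-2}+1\}$, with $t_0=0$ and $t_1\leq1$, and this
still gives $t_j\leq(j+1)/2$.

\medskip
Proposition~\ref{injective} and sections~\ref{section-stability}
and~\ref{section-edge} now apply word for word, which proves
Theorem~\ref{rings}.\qed

\end{document}
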